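\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace{.1in}$\blacksquare$\medskip}

\begin{document}

\title{Stochastic Approximation, Repulsive Sets\\ and a Change of Measure}
\author{Claude}
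\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bena\"{\i}m and Faure proved that a stochastic approximation process with nondegenerate noise cannot converge toward a normally hyperbolic repulsive set, even if the invariant manifold carrying this set is only $C^1$. This paper gives a short and self-contained proof of their theorem, in its general form and for diffusions and Robbins--Monro algorithms. The linearization of the process and the martingale central limit theorem are replaced by an elementary change of measure, and no tubular neighborhood is needed. The same proof covers all step sizes $n^{-\alpha}$, $0<\alpha\le 1$, and noise with only two moments. We then indicate how the convergence results for cooperative dynamics and supermodular games follow.
\end{abstract}

\noindent{\bf MSC2020 Subject classification:} 62L20, 60G42, 37C65, 37D10, 91A26.

\section{Introduction}

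Let $F$ be a $C^1$ vector field on $\RR^d$, let $0<\alpha\le1$, and let $(x_n)$ be a random sequence obeying the recursion
\begin{equation}\label{eq:RM}
x_{n+1}-x_n=\gamma_{n+1}\big(F(x_n)+U_{n+1}\big),\qquad \gamma_n=n^{-\alpha}.
\end{equation}
It is an algorithm of the type introduced by \citet{RM51} when the noise is unbiased, as we shall always suppose:

\begin{hypothesis}\label{hyp:mart}
The sequences $(x_n)$ and $(U_n)$ are adapted to a filtration $(\cG_n)$, and $\EE(U_{n+1}\mid\cG_n)=0$.
\end{hypothesis}

Since \citet{Lju77}, such algorithms have been studied through the differential equation $\dot x=F(x)$. Under standard conditions, the limit set of a bounded sample path is internally chain transitive for this equation \citep{Ben96,BH96}. Unstable equilibria and unstable periodic orbits are chain transitive too, and a separate argument is needed to exclude them.

\citet{BF} excluded every compact invariant set $\Gamma$ that lies in a locally invariant $C^1$ manifold $S$ and is repulsive in the directions transverse to $S$. Their result consists of a general theorem (Theorem 3.9) and its versions for diffusions and for (\ref{eq:RM}) with $\alpha=1$ (Propositions 3.10 and 3.12).\footnote{Numbers refer to the January 2010 version, arXiv:1001.4871.} The low regularity is essential, because the invariant hypersurfaces of a cooperative system are only known to be $C^1$.

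Our purpose is to prove these three non convergence statements by simpler means. The outline goes back to \citet{Pem90}: with probability bounded below, the noise moves the process some distance away from $S$ and the flow then expels it; L\'evy's zero--one law turns this into an almost sure statement. From Bena\"{\i}m and Faure we keep the idea of comparing the process with the flow over time windows of fixed length. We depart from their proof in three ways.

First, we work directly with the distance to $S$, and push the process toward the side of $S$ on which the flow already puts it. This removes the smoothed unstable bundle, the tubular neighborhood, the distinction between points near $S$ and far from $S$, and the appeal to the limit set theorem.

Secondly, we ask for a large push in a \emph{short} window. In a short time a Lipschitz drift can cancel only a small fraction of the push, however large it is. So the process need not be linearized.

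Thirdly, we obtain the push by biasing each noise variable slightly, and we bound the cost of the bias by the Cauchy--Schwarz inequality. This replaces the central limit theorem for martingale arrays and its transfer to conditional laws. The device is a discrete Cameron--Martin--Girsanov transformation. The idea of ruling out an unstable behavior by comparison with a slightly biased law was used for reinforced random walks by \citet{Tar04}.

Section \ref{sec:back} fixes notation. Section \ref{sec:nonconv} contains the proof, with the estimates on the noise placed in the appendix. Sections \ref{sec:coop} and \ref{sec:games} recall the applications; only there do we quote results beyond textbook analysis and probability.

\section{Background and Notation}\label{sec:back}

We suppose that $F$ generates a flow $(\Phi_t)_{t\in\RR}$, which is then $C^1$. Throughout, $X=(X(t))_{t\ge0}$ is a right-continuous process in $\RR^d$, adapted to a filtration $(\cF_t)$. Its deviation from the flow is
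\[
\xi(t,h)=X(t+h)-\Phi_h(X(t)).
\]
Inequalities and limits involving conditional expectations are meant almost surely.

In our two examples the noise is additive:
\begin{equation}\label{eq:add}
X(t)=X(0)+\int_0^tF(X(s))\,ds+W(t),
\end{equation}
with $W$ adapted and c\`adl\`ag. Put $W^*(t,h)=\sup_{0\le u\le h}\|W(t+u)-W(t)\|$. If $F$ is $L$-Lipschitz, Gronwall's lemma gives $\|\xi(t,u)\|\le e^{Lu}W^*(t,h)$ for $u\le h$, and therefore
\begin{equation}\label{eq:gron}
\big\|\xi(t,h)-\big(W(t+h)-W(t)\big)\big\|\le L\int_0^h\|\xi(t,u)\|\,du\le(e^{Lh}-1)\,W^*(t,h).
\end{equation}

\begin{example}[Diffusions]\label{ex:diff}\rm
Let $F$ be Lipschitz, $B$ an $(\cF_t)$-Brownian motion in $\RR^d$, and $\gamma$ a positive function decreasing to $0$. The solution of $dX=F(X)\,dt+\sqrt{\gamma(t)}\,dB_t$ satisfies (\ref{eq:add}) with $W(t)=\int_0^t\sqrt{\gamma(s)}\,dB_s$.
\end{example}

\begin{example}[Robbins--Monro algorithms]\label{ex:RM}\rm
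Given (\ref{eq:RM}), let $\tau_0=0$ and $\tau_n=\gamma_1+\dots+\gamma_n$. For $\tau_n\le t<\tau_{n+1}$ put $X(t)=x_n$ and $\cF_t=\cG_n$. Then (\ref{eq:add}) holds with
\[
W(t)=\sum_{i=1}^n\gamma_iU_i-(t-\tau_n)F(x_n).
\]
\end{example}

\subsection{Limit sets}

The following facts are not used before Section \ref{sec:coop}. A continuous path $X$ is an \emph{asymptotic pseudotrajectory} if $\sup_{h\le T}\|\xi(t,h)\|\to0$ as $t\to\infty$, for every $T$. A compact invariant set is \emph{internally chain transitive} if the flow restricted to it has no proper attractor.

\begin{theorem}[\citealp{BH96}]\label{th:limit}
The limit set of a bounded asymptotic pseudotrajectory is internally chain transitive.
\end{theorem}

\section{Non convergence toward repulsive sets}\label{sec:nonconv}

Non convergence theorems were obtained for equilibria by \citet{Pem90} and \citet{BD96}, for periodic orbits by \citet{BH95}, and for normally hyperbolic sets by \citet{Ben99} and \citet{Tar00}. Several of them were corrected or extended by \citet{RT23}. These proofs follow the distance to the invariant manifold one step at a time, and need regularity at least $C^{1+\nu}$, $\nu>1/2$, to sum the Taylor remainders. The recent approach of \citet{QMMZ26} allows $C^1$ fields, but concerns equilibria and assumes an absolutely continuous initial law. To our knowledge, \citet{BF} give the only earlier proof in the following setting.

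Let $S\subset\RR^d$ be a $C^1$ submanifold of codimension $k\ge1$, and $\Gamma\subset S$ a compact invariant set. We suppose that $S$ is \emph{locally invariant}: for some $t_0>0$ and some neighborhood $\mathcal U$ of $\Gamma$, $\Phi_t(S\cap\mathcal U)\subset S$ whenever $|t|\le t_0$. By iteration, for any fixed $t\in\RR$, the map $\Phi_t$ sends the points of $S$ close enough to $\Gamma$ into $S$.

\begin{definition}\rm
$\Gamma$ is a \emph{normally hyperbolic repulsive set} if there are a continuous splitting $\RR^d=T_pS\oplus E^u_p$ over $p\in\Gamma$ and constants $C,\lambda>0$ such that $D\Phi_t(p)E^u_p=E^u_{\Phi_t(p)}$ for all $t\in\RR$, and
\[
\|D\Phi_t(p)w\|\ge Ce^{\lambda t}\|w\|\qquad(p\in\Gamma,\ w\in E^u_p,\ t\ge0).
\]
\end{definition}

Linearly unstable equilibria and hyperbolic unstable periodic orbits are the usual examples. From now on $\Gamma$ is a normally hyperbolic repulsive set, and $d_S(x)$ is the distance from $x$ to $S$.

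\begin{lemma}\label{lem:geo}
\begin{description}
\item[(i)] There exist $T>0$ and $\rho>1$ such that, on a neighborhood of $\Gamma$,
\begin{equation}\label{eq:exp}
d_S(\Phi_T(x))\ge\rho\,d_S(x).
\end{equation}
\item[(ii)] For every $\kappa\ge1$ there exist $r>0$ and a Borel map $y\mapsto v(y)$, from a neighborhood of $\Gamma$ to a finite set of unit vectors, such that
\[
d_S(y+z)\ge\tfrac14\langle v(y),z\rangle\quad\text{whenever}\quad\|z\|\le\min\big(r,\kappa\langle v(y),z\rangle\big).
\]
\end{description}
\end{lemma}

\prf (i) Let $K$ bound the norms of the projections onto $E^u_p$ along $T_pS$, $p\in\Gamma$, and choose $T>0$ with $Ce^{\lambda T}>2K$. We show that $d_S(\Phi_{-T}(y))\le d_S(y)/2$ near $\Gamma$, which gives (\ref{eq:exp}) with $\rho=2$.

Suppose this fails along a sequence $y_n\to p\in\Gamma$. For large $n$ there is a point $q_n\in S$ nearest to $y_n$, and $\eps_n=\|y_n-q_n\|$ is positive by local invariance. Along a subsequence, $(y_n-q_n)/\eps_n\to u+w$, with $u\in T_pS$, $w\in E^u_p$ and $\|w\|\le K$. Translating $q_n$ in a $C^1$ chart of $S$ at $p$, we find $q'_n\in S$ with $q_n'=q_n+\eps_nu+o(\eps_n)$. Thus $y_n-q'_n=\eps_nw+o(\eps_n)$. Since $\Phi_{-T}$ is $C^1$ and $\Phi_{-T}(q_n')\in S$,
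\[
\frac{d_S(\Phi_{-T}(y_n))}{\eps_n}\le\frac{\|\Phi_{-T}(y_n)-\Phi_{-T}(q_n')\|}{\eps_n}\longrightarrow\|D\Phi_{-T}(p)w\|\le\frac{K}{Ce^{\lambda T}}<\frac12,
\]
a contradiction.

(ii) Near each $p\in\Gamma$ there is a real $C^1$ function $f$ that vanishes on $S$ and whose gradient $e=\nabla f(p)$ is a unit vector. Choose $r_p>0$ so that $f$ is defined, and $\|\nabla f-e\|\le1/(2\kappa)$, on $B(p,4r_p)$. Then $f$ is $2$-Lipschitz there, so $|f|\le2d_S$ on $B(p,2r_p)$. For $y\in B(p,r_p)$ take the sign $+$ if $f(y)\ge0$ and the sign $-$ otherwise, and put $v(y)=\pm e$. If $\|z\|\le\min(r_p,\kappa\langle v(y),z\rangle)$, then
\[
2d_S(y+z)\ge\pm\big(f(y+z)-f(y)\big)\ge\langle v(y),z\rangle-\frac{\|z\|}{2\kappa}\ge\frac12\langle v(y),z\rangle.
\]
Cover $\Gamma$ by finitely many balls $B(p,r_p)$, let $r$ be the smallest radius, and use for each $y$ the first ball containing it. \qed

Fix \emph{any} pair $(T,\rho)$ as in (i), and set
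\[
\Xi(t)=\sum_{j\ge0}\rho^{-j-1}\|\xi(t+jT,T)\|.
\]

\begin{corollary}\label{cor:trap}
Let $\cN$ be a compact neighborhood of $\Gamma$ on which (\ref{eq:exp}) holds. If $X(s)\in\cN$ for all $s\ge t$, then $d_S(X(t))\le\Xi(t)$.
\end{corollary}

\prf For $s\ge t$ we have $\rho\,d_S(X(s))\le d_S(X(s+T))+\|\xi(s,T)\|$. Iterate, and use that $d_S$ is bounded on $\cN$. \qed

\subsection{Non convergence: a criterion}

The next hypothesis says that future deviations have a fair chance of being of order $\sigma(t)$, while the present one has some chance of being a large multiple of $\sigma(t)$ in a roughly prescribed direction.

\begin{hypothesis}\label{hyp:main}
There exist a positive function $\sigma$ with $\lim_{t\to\infty}\sigma(t)=0$, and constants $a,c,h>0$ and $\kappa\ge1$, such that:
\begin{description}
\item[(i)] for all large $t$, \ $\PP(\Xi(t)\le a\sigma(t)\mid\cF_t)\ge c$;
\item[(ii)] for every unit vector $v$ and all large $R$,
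\[
\liminf_{t\to\infty,\ t\in h\NN}\PP\Big(\langle v,\xi(t,h)\rangle\ge R\sigma(t),\ \|\xi(t,h)\|\le\kappa R\sigma(t)\ \Big|\ \cF_t\Big)>0.
\]
\end{description}
\end{hypothesis}

\begin{theorem}\label{th:main}
Under Hypothesis \ref{hyp:main}, \ $\PP(X(t)\to\Gamma)=0$.
\end{theorem}

\prf Take $v(\cdot)$ from Lemma \ref{lem:geo}(ii), and $R>4a$ so large that Hypothesis \ref{hyp:main}(ii) applies to each of its finitely many values. Take $\cN$ as in Corollary \ref{cor:trap}, so small that $v(\cdot)$ is defined on $\Phi_h(\cN)$. It suffices to show, for each $n\in\NN$, that the event $E=\{X(s)\in\cN\text{ for all }s\ge n\}$ is null.

Since $\sigma$ is positive and tends to $0$, there are arbitrarily large $t\in h\NN$ with $\sigma(t+h)\le\sigma(t)$. We let $t\to\infty$ along these times. Write $v_t=v(\Phi_h(X(t)))$ when $X(t)\in\cN$, and consider the event
\[
G_t=\big\{X(t)\in\cN,\ \langle v_t,\xi(t,h)\rangle\ge R\sigma(t),\ \|\xi(t,h)\|\le\kappa R\sigma(t)\big\}\in\cF_{t+h}.
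\]
For large $t$, Lemma \ref{lem:geo}(ii) shows that on $G_t$
\[
d_S(X(t+h))\ge R\sigma(t)/4>a\sigma(t+h).
\]
If moreover $\Xi(t+h)\le a\sigma(t+h)$, then $E$ fails, by Corollary \ref{cor:trap}. Conditioning first on $\cF_{t+h}$, we obtain
\[
\PP(E^c\mid\cF_t)\ge c\,\PP(G_t\mid\cF_t).
\]
Almost surely on $E$, the left side tends to $0$ by L\'evy's zero--one law. The right side has a positive lower limit on $E$, because $v_t$ is $\cF_t$-measurable and takes finitely many values. Hence $\PP(E)=0$. \qed

The general theorem of Bena\"{\i}m and Faure is a special case. Conditions (a) and (b) below are parts (i) and (ii) of their Hypothesis 3.8. Condition (c) is immediate from part (iii) and their Hypothesis 2.1; their time $T$ is one for which (\ref{eq:exp}) holds.

\begin{corollary}[\citealp{BF}, Theorem 3.9]\label{cor:BF}
Suppose that there are a positive function $\gamma$ tending to $0$ and an adapted process $Y$ such that:
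\begin{description}
\item[(a)] $\PP\big(\|\xi(t,1)/\sqrt{\gamma(t)}-Y(t+1)\|\ge\eps\mid\cF_t\big)\to0$ for every $\eps>0$;
\item[(b)] $\liminf_t\PP(Y(t+1)\in O\mid\cF_t)>0$ for every nonempty open set $O$;
\item[(c)] for some $a'>0$, some $c'<1$ and all large $t$,
\[
\PP\Big(\sup_{s\ge t}\|\xi(s,T)\|\ge a'\sqrt{\gamma(t)}\ \Big|\ \cF_t\Big)\le c'.
\]
\end{description}
Then $\PP(X(t)\to\Gamma)=0$.
\end{corollary}

\prf Take $\sigma=\sqrt\gamma$. Condition (c) gives Hypothesis \ref{hyp:main}(i) with $a=a'/(\rho-1)$ and $c=1-c'$. By (a) with $\eps=R/2$ and (b) with $O=B(2Rv,R/2)$, the conditional probability that $\|\xi(t,1)/\sigma(t)-2Rv\|<R$ has a positive lower limit. This gives (ii) with $h=1$ and $\kappa=3$. \qed

When the noise is additive, the freedom to take $h$ small lets us check Hypothesis \ref{hyp:main} on the noise alone.

\begin{lemma}\label{lem:add}
Let $X$ satisfy (\ref{eq:add}) with $F$ Lipschitz, let $\sigma$ be positive and decrease to $0$, and let $\kappa_0\ge1$. Suppose that:
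\begin{description}
\item[(i)] $\EE(W^*(t,T)\mid\cF_t)\le C_0\,\sigma(t)$ for some constant $C_0$ and all large $t$;
\item[(ii)] for every $h\in(0,1]$, every unit vector $v$ and all large $R$, there is $\delta>0$ such that, for all large $t$,
\[
\PP\Big(\langle v,W(t+h)-W(t)\rangle\ge R\sigma(t),\ W^*(t,h)\le\kappa_0R\sigma(t)\ \Big|\ \cF_t\Big)\ge\delta.
\]
\end{description}
Then Hypothesis \ref{hyp:main} holds.
\end{lemma}

\prf By (\ref{eq:gron}) and (i), $\EE(\Xi(t)\mid\cF_t)\le e^{LT}C_0\,\sigma(t)/(\rho-1)$, so Markov's inequality gives Hypothesis \ref{hyp:main}(i). Next choose $h\le 1$ with $(e^{Lh}-1)\kappa_0\le1/2$. On the event in (ii), (\ref{eq:gron}) yields
\[
\langle v,\xi(t,h)\rangle\ge\tfrac R2\,\sigma(t),\qquad\|\xi(t,h)\|\le(2\kappa_0+1)\tfrac R2\,\sigma(t).
\]
This is Hypothesis \ref{hyp:main}(ii) with $\kappa=2\kappa_0+1$. \qed

\begin{proposition}\label{prop:diff}
Let $X$ be the diffusion of Example \ref{ex:diff}, and suppose that $\gamma(t+1)\ge\eta\,\gamma(t)$ for some $\eta>0$ and all $t$. Then $\PP(X(t)\to\Gamma)=0$.
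\end{proposition}

The proof is in the appendix. The condition holds whenever $\dot\gamma/\gamma$ is bounded below, as it is in Proposition 3.10 of \citet{BF}.

For the algorithm (\ref{eq:RM}) we use Pemantle's excitation condition, together with a bound on second moments.

\begin{hypothesis}\label{hyp:noise}
Almost surely,
\[
\sup_n\EE(\|U_{n+1}\|^2\mid\cG_n)<\infty\qquad\text{and}\qquad\inf_n\inf_{\|v\|=1}\EE(|\langle v,U_{n+1}\rangle|\mid\cG_n)>0.
\]
\end{hypothesis}

By continuity, $v$ may be restricted to a countable dense set, so no measurability question arises.

\begin{proposition}\label{prop:RM}
Let $(x_n)$ satisfy (\ref{eq:RM}) and Hypotheses \ref{hyp:mart} and \ref{hyp:noise}. Then $\PP(x_n\to\Gamma)=0$.
\end{proposition}

The proof is in the appendix.

\begin{remark}\rm
Proposition 3.12 of \citet{BF} assumes that $\alpha=1$, that $\EE(\|U_{n+1}\|^{2p}\mid\cG_n)$ is almost surely bounded for some $p>1$, and that the conditional covariance of $U_{n+1}$ is a continuous function of $x_n$, at least $\Lambda^-I_d$ with $\Lambda^->0$. Hypothesis \ref{hyp:noise} then holds, since for $\zeta=|\langle v,U_{n+1}\rangle|$ H\"older's inequality gives
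\[
\Lambda^-\le\EE(\zeta^2\mid\cG_n)\le\EE(\zeta\mid\cG_n)^{\frac{2p-2}{2p-1}}\;\EE(\zeta^{2p}\mid\cG_n)^{\frac1{2p-1}}.
\]
In both examples, Bena\"{\i}m and Faure reach non convergence by establishing conditions (a) and (b) of Corollary \ref{cor:BF} through a Gaussian approximation. We do not reprove that intermediate step, since Lemma \ref{lem:add} makes it unnecessary.
\end{remark}

\section{Application to cooperative vector fields}\label{sec:coop}

Here $F$ is smooth, has a global attractor, and is \emph{cooperative and irreducible}: each matrix $DF(x)$ is irreducible and nonnegative off the diagonal. Write $\cE^-$ for the set of equilibria at which $DF$ has no eigenvalue with positive real part. An \emph{ordered arc} is an arc, possibly a single point, that is totally ordered for the componentwise order.

The deterministic input is the same as in \citet[Section 4]{BF}. It comes from \citet[Proposition 3.2, Theorem 3.3 and the proof of Theorem 2.1]{Ben00}, which builds on \citet{Hir99} and \citet{Ter96}.

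\begin{theorem}[\citealp{Ben00}]\label{th:struct}
There is a countable family of normally hyperbolic repulsive sets such that every internally chain transitive set either is an ordered arc in $\cE^-$ or lies in a member of the family.
\end{theorem}

\begin{corollary}\label{cor:coop}
Consider one of the following processes:
\begin{description}
\item[(a)] an almost sure asymptotic pseudotrajectory satisfying the assumptions of Corollary \ref{cor:BF} for each member of this family;
\item[(b)] the diffusion of Proposition \ref{prop:diff}, with $\int_0^\infty\gamma(t)\,dt<\infty$;
\item[(c)] the algorithm of Proposition \ref{prop:RM}, with $\alpha>1/2$.
\end{description}
Almost surely on the event that the process is bounded, its limit set is an ordered arc in $\cE^-$. If $F$ is real analytic, this arc is a point.
\end{corollary}

\prf In case (b), $W$ converges, so $X$ is an asymptotic pseudotrajectory by (\ref{eq:gron}). In case (c), $\sum\gamma_nU_n$ converges, so the affine interpolation of a bounded path is an asymptotic pseudotrajectory with the same limit set \citep[Proposition 4.1]{Ben99}. Apply Theorems \ref{th:limit} and \ref{th:struct}, and discard the countably many repulsive sets by Section \ref{sec:nonconv}. An analytic $F$ has no nondegenerate ordered arc of equilibria \citep{Jia91}. \qed

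\section{Stochastic fictitious play in supermodular games}\label{sec:games}

Consider a finite game whose set of mixed profiles is $\Delta$, and let $\delta_a$ be the vertex of $\Delta$ associated with the pure profile $a$. In stochastic fictitious play the players choose the profile $a_{n+1}$ independently of each other, according to $\mathbf{br}(\overline x_n)$, where $\overline x_n=\frac1n\sum_{i\le n}\delta_{a_i}$. The perturbed best response $\mathbf{br}$ arises from payoff shocks with positive densities. It is assumed to be $C^1$, and gives positive probability to every action. In the affine hull of $\Delta$, the sequence $(\overline x_n)$ satisfies (\ref{eq:RM}) with $\alpha=1$, $F(x)=\mathbf{br}(x)-x$ and $U_{n+1}=\delta_{a_{n+1}}-\mathbf{br}(\overline x_n)$.

\begin{lemma}
This noise satisfies Hypotheses \ref{hyp:mart} and \ref{hyp:noise}. Hence $\PP(\overline x_n\to\Gamma)=0$ for every normally hyperbolic repulsive set $\Gamma$.
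\end{lemma}

\prf The noise is centered and bounded. For a unit vector $v$ tangent to $\Delta$, the quantity $\EE(|\langle v,U_{n+1}\rangle|\mid\cG_n)$ is a fixed continuous function of $(\overline x_n,v)$. This function is positive, because every profile has positive probability and $a\mapsto\langle v,\delta_a\rangle$ is not constant. By compactness it is bounded away from $0$. \qed

If the game is strictly supermodular, \citet{HS02} showed that $F$ is cooperative and irreducible on $\Delta$ in suitable linear coordinates. From this and the non convergence just proved, \citet[Theorem 5.6]{BF} conclude by the argument of Section \ref{sec:coop}. The limit set of $(\overline x_n)$ is almost surely an ordered arc of perturbed equilibria that are not linearly unstable, and is a single point when $\mathbf{br}$ is analytic. That deduction is unchanged.

\section{Appendix}

For each proposition we check the two conditions of Lemma \ref{lem:add}. Theorem \ref{th:main} then applies.

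\subsection{Proof of Proposition \ref{prop:diff}}

Take $\sigma=\sqrt\gamma$. Given $\cF_t$, the process $u\mapsto(W(t+u)-W(t))/\sigma(t)$ has the law of $u\mapsto\beta(s(u))$, where $\beta$ is a standard Brownian motion and $s(u)=\gamma(t)^{-1}\int_t^{t+u}\gamma\le u$. This gives (i), with $C_0=\EE\sup_{s\le T}\|\beta(s)\|$.

For $h\le1$ we have $\eta h\le s(h)\le h$. Since Wiener measure has full support, the event
\[
\sup_{s\le h}\big\|\beta(s)-2R\min\big(1,s/(\eta h)\big)v\big\|\le R
\]
has a positive probability, which does not depend on $t$. On this event $\langle v,\beta(s(h))\rangle\ge R$ and $\sup_{s\le h}\|\beta(s)\|\le3R$. So (ii) holds with $\kappa_0=3$. \qed

\subsection{Proof of Proposition \ref{prop:RM}}

\paragraph{Localization.} We may suppose that $F$ has compact support and that, for some constants $A,b>0$, all $i$ and all unit vectors $v$,
\begin{equation}\label{eq:Ab}
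\EE(\|U_i\|^2\mid\cG_{i-1})\le A^2,\qquad\EE(|\langle v,U_i\rangle|\mid\cG_{i-1})\ge b.
\end{equation}
This reduction is standard; compare \citet{BST04}. Given integers $A\ge d$ and $n_0$, put $b=1/(2A)$ and restart the algorithm from $x_{n_0}$ at time $n_0$, with two changes. Replace $F$ by a compactly supported $C^1$ field equal to $F$ near $\Gamma$. On the $\cG_{i-1}$-measurable event where (\ref{eq:Ab}) fails, replace $U_i$ by an independent standard Gaussian vector, enlarging the filtration accordingly. The new algorithm satisfies (\ref{eq:Ab}). Almost every original path that tends to $\Gamma$ coincides from time $n_0$ on with the new one, for one of the countably many pairs $(A,n_0)$. Since only large times matter below, the starting time plays no role.

\paragraph{Condition (i).} We use Example \ref{ex:RM}. Given $t$ and $h$, define $n$ and $m$ by $t\in[\tau_n,\tau_{n+1})$ and $t+h\in[\tau_m,\tau_{m+1})$, and set
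\[
\sigma=\sigma(t)=\sqrt{\gamma_{n+1}},\qquad\ell=\sum_{i=n+1}^m\gamma_i,\qquad M_j=\sum_{i=n+1}^j\gamma_iU_i\quad(n\le j\le m).
\]
Then $|\ell-h|\le\sigma^2\le1$ and $\sum_{i=n+1}^m\gamma_i^2\le\ell\sigma^2$. For $0\le u\le h$ with $t+u\in[\tau_j,\tau_{j+1})$,
\begin{equation}\label{eq:WM}
\|W(t+u)-W(t)-M_j\|\le2\|F\|_\infty\sigma^2.
\end{equation}
Doob's inequality now gives $\EE(W^*(t,h)\mid\cF_t)\le2\big(A\sqrt{h+1}+\|F\|_\infty\big)\sigma$. Take $h=T$.

\paragraph{Condition (ii).} Fix $h\in(0,1]$, a unit vector $v$ and $R\ge4A$. Let $t$ be so large that
\[
h/2\le\ell\le2,\qquad2\|F\|_\infty\sigma\le A,\qquad\theta:=\frac{2R\sigma}{b\ell}\le\frac14.
\]
We bias the noise toward $v$. Put $s_i=\operatorname{sign}\langle v,U_i\rangle$ and
\[
Z=\prod_{i=n+1}^mZ_i,\qquad Z_i=1+\theta\big(s_i-\EE(s_i\mid\cG_{i-1})\big)\in[\tfrac12,\tfrac32].
\]
Since $\EE(Z_i\mid\cG_{i-1})=1$, the formula $d\QQ=Z\,d\PP$ defines a probability that agrees with $\PP$ on $\cG_n$. For $n<i\le m$, the mean of $U_i$ under $\QQ$ given $\cG_{i-1}$ is
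\[
\mu_i=\EE(Z_iU_i\mid\cG_{i-1})=\theta\,\EE(s_iU_i\mid\cG_{i-1}).
\]
By (\ref{eq:Ab}), $\langle v,\mu_i\rangle\ge\theta b$ and $\|\mu_i\|\le\theta A$. So the drift $V_j=\sum_{i=n+1}^j\gamma_i\mu_i$ satisfies
\begin{equation}\label{eq:drift}
\langle v,V_m\rangle\ge2R\sigma,\qquad\max_{n\le j\le m}\|V_j\|\le\frac{2A}b\,R\sigma.
\end{equation}

Let $H=\{\max_{n\le j\le m}\|M_j-V_j\|\le3A\sigma\}$. On $H$, by (\ref{eq:WM}), each increment $W(t+u)-W(t)$ lies within $4A\sigma\le R\sigma$ of the corresponding $V_j$. By (\ref{eq:drift}), $H$ is therefore contained in the event of Lemma \ref{lem:add}(ii) with $\kappa_0=1+2A/b$, a constant that depends neither on $h$ nor on $R$. It remains to bound $\PP(H\mid\cG_n)$ from below.

Under $\QQ$, the sequence $M_j-V_j$ is a martingale, and $\EE_\QQ(\|U_i\|^2\mid\cG_{i-1})\le\frac32A^2$. Doob's maximal inequality gives
\[
\QQ(H^c\mid\cG_n)\le\frac{\frac32A^2\ell\sigma^2}{9A^2\sigma^2}\le\frac12.
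\]
Since $\EE(Z_i^2\mid\cG_{i-1})\le1+\theta^2$, the Cauchy--Schwarz inequality then yields
\[
\frac14\le\QQ(H\mid\cG_n)^2\le\EE(Z^2\mid\cG_n)\,\PP(H\mid\cG_n)\le e^{\theta^2(m-n)}\,\PP(H\mid\cG_n).
\]
Finally $\gamma_i/\gamma_{i+1}\le1+1/i\le e^{\gamma_i}$, so $\sigma^2\le e^\ell\gamma_i$ for $n<i\le m$. Summing over $i$ gives $(m-n)\sigma^2\le\ell e^\ell$, whence $\theta^2(m-n)\le8e^2R^2/(b^2h)$. Thus (ii) holds with
\[
\delta=\frac14\exp\Big(-\frac{8e^2R^2}{b^2h}\Big).\qquad\blacksquare
\]

\begin{thebibliography}{99}

\bibitem[Bena\"{\i}m(1996)]{Ben96}
Bena\"{\i}m, M. (1996). A dynamical system approach to stochastic approximations. \emph{SIAM J. Control Optim.}, 34:437--472.

\bibitem[Bena\"{\i}m(1999)]{Ben99}
Bena\"{\i}m, M. (1999). Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, pages 1--68. Springer.

\bibitem[Bena\"{\i}m(2000)]{Ben00}
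Bena\"{\i}m, M. (2000). Convergence with probability one of stochastic approximation algorithms whose average is cooperative. \emph{Nonlinearity}, 13:601--616.

\bibitem[Bena\"{\i}m and Faure(2012)]{BF}
Bena\"{\i}m, M. and Faure, M. (2012). Stochastic approximation, cooperative dynamics and supermodular games. \emph{Ann. Appl. Probab.}, 22:2133--2164. arXiv:1001.4871.

\bibitem[Bena\"{\i}m and Hirsch(1995)]{BH95}
Bena\"{\i}m, M. and Hirsch, M.~W. (1995). Dynamics of Morse--Smale urn processes. \emph{Ergodic Theory Dynam. Systems}, 15:1005--1030.

\bibitem[Bena\"{\i}m and Hirsch(1996)]{BH96}
Bena\"{\i}m, M. and Hirsch, M.~W. (1996). Asymptotic pseudotrajectories and chain recurrent flows, with applications. \emph{J. Dynam. Differential Equations}, 8:141--176.

\bibitem[Bena\"{\i}m et~al.(2004)]{BST04}
Bena\"{\i}m, M., Schreiber, S.~J. and Tarr\`es, P. (2004). Generalized urn models of evolutionary processes. \emph{Ann. Appl. Probab.}, 14:1455--1478.

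\bibitem[Brandi\`ere and Duflo(1996)]{BD96}
Brandi\`ere, O. and Duflo, M. (1996). Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 32:395--427.

\bibitem[Hirsch(1999)]{Hir99}
Hirsch, M.~W. (1999). Chain transitive sets for smooth strongly monotone dynamical systems. \emph{Dynam. Contin. Discrete Impuls. Systems}, 5:529--543.

\bibitem[Hofbauer and Sandholm(2002)]{HS02}
Hofbauer, J. and Sandholm, W.~H. (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica}, 70:2265--2294.

\bibitem[Jiang(1991)]{Jia91}
Jiang, J.-F. (1991). Attractors in strongly monotone flows. \emph{J. Math. Anal. Appl.}, 162:210--222.

\bibitem[Ljung(1977)]{Lju77}
Ljung, L. (1977). Analysis of recursive stochastic algorithms. \emph{IEEE Trans. Automat. Control}, 22:551--575.

\bibitem[Pemantle(1990)]{Pem90}
Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18:698--712.

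\bibitem[Qiu et~al.(2026)]{QMMZ26}
Qiu, J., Ma, B., Milzarek, A. and Zhang, J. (2026). Stochastic saddle avoidance beyond unit excitation and smoothness: a pathwise Lyapunov--Perron framework. arXiv:2608.03001.

\bibitem[Raimond and Tarr\`es(2023)]{RT23}
Raimond, O. and Tarr\`es, P. (2023). Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.

\bibitem[Robbins and Monro(1951)]{RM51}
Robbins, H. and Monro, S. (1951). A stochastic approximation method. \emph{Ann. Math. Statist.}, 22:400--407.

\bibitem[Tarr\`es(2000)]{Tar00}
Tarr\`es, P. (2000). Pi\`eges r\'epulsifs. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 330:125--130.

\bibitem[Tarr\`es(2004)]{Tar04}
Tarr\`es, P. (2004). Vertex-reinforced random walk on $\mathbb Z$ eventually gets stuck on five points. \emph{Ann. Probab.}, 32:2650--2701.

\bibitem[Tere\v{s}\v{c}\'ak(1996)]{Ter96}
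Tere\v{s}\v{c}\'ak, I. (1996). Dynamics of $C^1$ smooth strongly monotone discrete-time dynamical systems. Preprint, Comenius University, Bratislava.

\end{thebibliography}

\end{document}
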